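\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{The critical exponent and the exact lifespan for the wave equation with a cubic convolution in dimensions $n\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$\p_t^2u-\Delta u=(|x|^{-\ga}*u^2)u$$
in $n\ge3$ space dimensions, with $0<\ga<n$ and smooth compactly supported data of size $\e$. For $n=3$ the exponent $\ga=2$ is known to separate blow-up from global existence. We prove that it does so for every $n\ge3$. Small solutions are global when $2\le\ga<n$. When $0<\ga<2$, they blow up as soon as the initial velocity has nonzero integral, and their lifespan satisfies
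$$T(\e)\sim\Big(\frac{n-2}{(2-\ga)\si}\cdot\frac{\log(1/\e)}{\e}\Big)^{2/(2-\ga)}\qquad(\e\to0).$$
Here $\si$ is the maximal length of a causal curve in a Lorentzian metric determined by the data. No positivity or symmetry is assumed.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{IVP}
\begin{cases}
\p_t^2u-\Delta u=(V_\ga*u^2)u,&(x,t)\in\R^n\times[0,T),\\
u(x,0)=\e u_0(x),\quad \p_tu(x,0)=\e u_1(x),&x\in\R^n,
\end{cases}
\end{equation}
where $n\ge3$, $V_\ga(x)=|x|^{-\ga}$, $0<\ga<n$ and $\e>0$ is small. Throughout, $u_0,u_1\in C_0^\I(\R^n)$ are real valued and not both zero. The study of wave equations with this Hartree nonlinearity goes back to Menzala and Strauss \cite{MS}.

The model for our questions is the equation $\p_t^2u-\Delta u=|u|^p$. Its critical exponent was found by John \cite{J} for $n=3$. The extension to all dimensions, known as Strauss' conjecture, and the sharp estimates of the lifespan took three more decades; see \cite{Si,GLS,YZ,Z,TaW} and the references there. For $n\ge4$ the fundamental solution is not a positive measure, and the proofs of blow-up rely on the sign of $|u|^p$.

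For \eqref{IVP}, the corresponding theory has been developed mainly for $n=3$. There Hidano \cite{H} obtained small data scattering for $2<\ga<5/2$, and blow-up for $0<\ga<2$ for certain nonnegative data with compact support. Global existence is due to Tsutaya \cite{T} for $2<\ga<3$ and to Kubo \cite{K} for $\ga=2$. Tanaka and Wakasa \cite{TW} treated data with the critical spatial decay, and found the order of $\log T(\e)$ for such data when $\ga=2$. For compactly supported data, the closest lifespan estimate we know is that of Ikeda, Tanaka and Wakasa \cite{ITW2} for a damped version of \eqref{IVP} in $\R^3$. It concerns radial nonnegative data, and its upper and lower bounds differ by a factor $\e^{-\de}$.

For $n\ge4$, global results for small data are available in ranges of $\ga$ above $2$; see \cite{MM,CG}. Blow-up was proved in \cite{ITW1} for the damped equation with radial, slowly decaying data, by working far outside the light cone, where positivity survives. Solutions with compactly supported data vanish in that region, and neither the fundamental solution nor the nonlinearity has a sign. To our knowledge, the critical exponent for such data was unknown for $n\ge4$, and the order of the subcritical lifespan was unknown even for $n=3$. We answer both questions.

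\begin{definition}[Solution, Lifespan]
A solution on $[0,T)$ is a function which belongs to $C^2([0,T);H^k(\R^n))$ for every $k$ and satisfies \eqref{IVP}. The lifespan $T(\e)$ is the supremum of all $T$ for which a solution exists.
\end{definition}

Let $0<\ga<2$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. For $\om\in S^{n-1}$ and $t>0$ put
\begin{align}
\mu(\om)&=\frac1{2(2\pi)^n}\int_0^\I|r\hat u_0(r\om)+i\hat u_1(r\om)|^2r^{n-3}dr,\notag\\
W(x,t)&=\int_{S^{n-1}}\frac{\mu(\om)}{|x-t\om|^\ga}\,dS_\om.\label{W}
\end{align}
The function $\mu$ is the angular density of the $L^2$ mass radiated by the free wave, and $W$ is the potential generated by this mass. We call a Lipschitz curve $y(t)$ in $\R^n$ \emph{causal} if $|y'|\le1$, and we set
\begin{equation}\label{sigma}
\si=\sup\Big\{\int_0^1\sqrt{W(y(t),t)(1-|y'(t)|^2)}\,dt\ :\ y\text{ causal},\ y(0)=0\Big\}.
\end{equation}
This is a maximal length for the metric $W(dt^2-dx^2)$, and $0<\si<\I$.

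Our first two results determine the lifespan in the subcritical case.

\begin{thm}[Lower bound of the lifespan]\label{thm_lb}
Let $n\ge3$ and $0<\ga<2$. Then
$$\liminf_{\e\to0}\frac{\e\,T(\e)^{1-\ga/2}}{\log(1/\e)}\ge\frac{n-2}{(2-\ga)\si}.$$
If $\int u_1dx=0$, then $n-2$ can be replaced by the larger number $n-\ga$.
\end{thm}

\begin{thm}[Blow-up and exact lifespan]\label{thm_bu}
Let $n\ge3$, $0<\ga<2$ and $\int u_1dx\ne0$. Then $T(\e)<\I$ for all small $\e$, and
\begin{equation}\label{main}
\lim_{\e\to0}\frac{\e\,T(\e)^{1-\ga/2}}{\log(1/\e)}=\frac{n-2}{(2-\ga)\si}.
\end{equation}
\end{thm}

The third result shows that the range $\ga<2$ is optimal.

\begin{thm}[Global existence]\label{thm_ge}
Let $n\ge4$ and $2\le\ga<n$. Then $T(\e)=\I$ for all small $\e$, and there is a free wave $u^+$ such that $\|\na_{x,t}(u-u^+)(t)\|_{L^2}\le C\e^3(1+t)^{-1}$.
\end{thm}

Theorem \ref{thm_ge} overlaps with earlier work when $\ga>2$; its main point is that it reaches $\ga=2$. Together with \cite{K,T}, our theorems show that the critical exponent equals $2$ in every dimension $n\ge3$, and that it lies on the side of global existence.

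\begin{rem}
Formula \eqref{main} holds if and only if $\int u_1dx\neq0$. We do not decide whether blow-up always occurs when $\int u_1dx=0$.
\end{rem}

\begin{rem}
For radial data, the right hand side of \eqref{main} equals
$$\frac{n-2}{2\sqrt{M_0}},\qquad M_0=\int_{S^{n-1}}\mu\,dS=\frac12\big(\|u_0\|_{L^2}^2+\||\na|^{-1}u_1\|_{L^2}^2\big).$$
Indeed, $\mu$ is then constant. For $|x|<1$ the kernel $((1-|x|^2)/|x-\om|^2)^{n-1}$ has mean one on the sphere, so H\"older's inequality gives $W\le M_0(t^2-|x|^2)^{-\ga/2}$ for $|x|<t$, with equality at $x=0$. Inside the cone, causal curves satisfy $\sqrt{1-|y'|^2}\le\frac{d}{dt}\sqrt{t^2-|y|^2}$. Hence $y\equiv0$ is optimal and $\si=2\sqrt{M_0}/(2-\ga)$.
\end{rem}

Let us explain the proofs. For a long time the solution is close in $L^2$ to the free wave, so it nearly solves the linear equation $\p_t^2u-\Delta u=\e^2Wu$. This equation amplifies low frequencies by the factor $\exp(\si\e t^{1-\ga/2})$. The part of the data at frequency $1/t$ has relative $L^2$ size $t^{-(n-2)/2}$. Blow-up occurs when the product of these two numbers reaches one, which gives \eqref{main} and explains the logarithm.

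The main difficulty is to show, without positivity, that the given solution is really amplified at the full rate. This is Proposition \ref{prop_growth}. We regard the fundamental solution of $\p_t^2-\Delta+p^2W$ as an entire function of $p$. It is polynomially bounded for real $p$, where the potential has the stable sign. Its Fourier transform in $p$ solves a wave equation with one more space variable, and its growth for imaginary $p$ is measured by the extent of the support in that variable. Holmgren's theorem forces this support to spread at full speed. In this way the stability of one sign of the potential yields the sharp instability of the other.

Proposition \ref{prop_dec} separates the amplified part of $u$ from the outgoing wave, and Section 4 follows this part up to blow-up. Several tools are classical. The weights in Lemma \ref{lem_agmon} are a hyperbolic version of Agmon's \cite{A}, the additional variable is Hadamard's method of descent in reverse, and we test the support as in the theory of viscosity solutions \cite{CL}. The last step is a variant of the arguments of Levine \cite{L} and of Georgiev and Todorova \cite{GT}. For exact growth rates of linear waves with a nonnegative potential in one dimension, see \cite{BCW}.

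Section 2 contains notation and linear estimates. Theorems \ref{thm_lb} and \ref{thm_ge} are proved in Section 3, and Theorem \ref{thm_bu} in Section 4.

\section{Notation, preliminaries and useful lemmas}

\subsection{Notation and preliminaries}

We write $\Box=\p_t^2-\Delta$ and $\p=(\p_t,\na)$. The norm and the inner product of $L^2(\R^n)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Constants $C,c>0$, and those implicit in $\lesssim$, depend only on $n,\ga,u_0,u_1$ and fixed Sobolev exponents, unless a subscript shows otherwise. We put
$$\|\rho\|_{D_\ga}=\langle V_\ga*\rho,\rho\rangle^{1/2}=c\|\rho\|_{\dot H^{-(n-\ga)/2}},$$
and write $D$ for $D_\ga$. This norm is monotone on nonnegative functions. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\|fg\|_{D_\ga}\le\|V_\ga*f^2\|_{L^\I}^{1/2}\|g\|\qquad(0<\ga<n).
\end{equation}

Let $\Lambda=(1-\Delta_{S^{n-1}})^{1/2}$. Its powers commute with radial multipliers in $x$ and in $\xi$, and preserve supports in balls centered at the origin. For $m>(n-1)/2$ we set
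$$|f|_m(x)=\|f(|x|\,\cdot)\|_{H^m(S^{n-1})},\qquad\|f\|_{(m)}=\|\Lambda^mf\|=c\,\||f|_m\|.$$
Then $|f|\lesssim|f|_m$ and $|fg|_m\lesssim|f|_m|g|_m$.

Since $V_\ga\in L^1+L^\I$, the nonlinearity is locally Lipschitz on $H^k$ for integers $k>n/2$, and its $H^k$ norm is at most $C_k\|u\|_{L^2\cap L^\I}^2\|u\|_{H^k}$. Hence \eqref{IVP} has a unique local solution. Its support spreads with speed at most one, and it continues as long as it is bounded.

We may assume that the data are supported in $|x|\le1$. Indeed, the scaling $u\mapsto R^{(n+2-\ga)/2}u(Rx,Rt)$ replaces $T(\e)$ by $T(\e)/R$ and $\si$ by $R^{1-\ga/2}\si$. Given $h\in(0,1]$, we replace $u$ by $\e^{-1}h^{-n/2}u(x/h,t/h-1)$ and keep the name $u$. Then
\begin{equation}\label{res}
\begin{gathered}
\Box u=\la^2(V_\ga*u^2)u\quad(h\le t<T_*),\\
\la=\e h^{-(1-\ga/2)},\qquad T_*=h(T(\e)+1),
\end{gathered}
\end{equation}
with data $(h^{-n/2}u_0(x/h),h^{-n/2-1}u_1(x/h))$ at $t=h$. Let $u^0$ be the free wave with these data. We extend $u$ and $u^0$ by zero to $0\le t<h$. Both are supported in \emph{the cone} $\{|x|\le t\}$, and
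$$u=u^0+\la^2L((V_\ga*u^2)u),\qquad L(F)(t)=\int_0^tE(t-\tau)*F(\tau)\,d\tau,$$
where $\hat E(\xi,t)=\sin(t|\xi|)/|\xi|$. For $T\le2$ we denote by $X^r(T)$ the space of elements of $L^\I(0,T;H^r)$ supported in the cone. We put $X^r=X^r(2)$ and
$$[\rho]_T=\int_0^T\|\rho(t)\|_D\,dt.$$

When $0<\ga<2$, we use the abbreviations
$$a=1-\frac\ga2,\qquad s=\frac{n-\ga}2,\qquad c_0=\int u_1dx.$$
Let $\mu_t$ be the image of the measure $\mu\,dS$ under $\om\mapsto t\om$, so that $W(t)=V_\ga*\mu_t$ and $W(x,t)=t^{-\ga}W(x/t,1)$. Since $\mu$ is bounded and nonzero and $\ga<n-1$, the function $W(\cdot,1)$ is positive, bounded and uniformly continuous. In particular $\|\mu_t\|_D=Ct^{-\ga/2}$. By \eqref{W}, $W$ is real analytic in $\{|x|<t\}$ and nonincreasing in $t$ for $t\ge|x|$.

For $|x|\le t$, let $d(x,t)$ be the supremum of $\int_0^t\sqrt{W(y,\tau)(1-|y'|^2)}\,d\tau$ over causal curves with $y(0)=0$ and $y(t)=x$. By scaling, $d(x,t)\le\si t^a$. Such curves satisfy $\int_0^t(1-|y'|)d\tau\le t-|x|$, so
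$$d(x,t)\lesssim r^a+r^{-\ga/2}(t-|x|)^{1/2}\qquad(t\le2,\ r>0).$$
We can therefore fix $d_0\in(0,1/4)$ such that
\begin{equation}\label{d0}
d(x,t)\le\si/4\qquad\text{if }t\le2\text{ and }t-|x|\le2d_0.
\end{equation}

\subsection{Useful lemmas}

\begin{lem}\label{lem_conv}
Let $m>(n-1)/2$. For every radial kernel $V\ge0$ we have $|V*(fg)|_m\lesssim V*(|f|_m|g|_m)$. If $0<\ga<n-1$, then
$$V_\ga*(|f|_m|g|_m)\lesssim\||x|^{-\ga/2}f\|_{(m)}\||x|^{-\ga/2}g\|_{(m)}.$$
\end{lem}

\begin{proof}
For the first claim, commute $\Lambda^m$ with the convolution and apply Minkowski's inequality in $L^2(SO(n))$. The left hand side of the second is radial, so it equals its spherical mean. Now use $\int_{S^{n-1}}|r\om-y|^{-\ga}dS_\om\lesssim|y|^{-\ga}$.
\end{proof}

\begin{lem}\label{lem_lin}
Let $F$ be supported in the cone. Then $\||\na|^{-r}F(t)\|_{(m)}\lesssim t^r\|F(t)\|_{(m)}$ for $0\le r\le1$, and
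\begin{align*}
t\||x|^{-1}L(F)(t)\|_{(m)}&\lesssim\int_0^{t/4}\||\na|^{-1}F\|_{(m)}d\tau+t\int_{t/4}^t\|F\|_{(m)}d\tau\\
&\lesssim\int_0^t\tau\|F\|_{(m)}d\tau.
\end{align*}
Moreover, $t\||x|^{-1}u^0(t)\|_{(m)}\le C$ uniformly in $t$ and $h$.
\end{lem}

\begin{proof}
After commuting with $\Lambda^m$ we may work with $L^2$ norms. The first claim is dual to Hardy's inequality. Let $w=E(t-\tau)*F(\tau)$. Hardy's inequality gives $\||x|^{-1}w\|\lesssim\|F(\tau)\|$, which we use for $\tau\ge t/4$.

Let $\tau\le t/4$. In the region $|x|\ge t/4$ we use $\|w\|\le\||\na|^{-1}F(\tau)\|$. If $|x|\le t/4$, then $y\mapsto E(x-y,t-\tau)$ is smooth on $|y|\le t/3$. Cut off to this ball, it has $\dot H^1$ norm $O(t^{-n/2})$ by homogeneity. Thus $|w(x)|\lesssim t^{-n/2}\||\na|^{-1}F(\tau)\|$, which gives the required bound.

The last claim is scale invariant, so let $h=1$. It is clear for $t\le2$. For $t\ge2$ we have $u^0=L(\Box(\chi u^0))$, where $\chi(t)$ is smooth, vanishes for $t\le1$ and equals one for $t\ge2$.
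\end{proof}

In the rest of this section, $0<\ga<2$.

\begin{lem}\label{lem_prod}
Let $0<b<a$, $-s\le r\le s+1-b$ and $m>(n-1)/2$. Then
\begin{align}
\|(V_\ga*\rho)f\|_{H^{r+b-1}}&\lesssim\|\rho\|_D\|f\|_{H^r},\label{p1}\\
\|fg\|_D&\lesssim\|f\|_{H^{-b}}\|g\|_{H^1},\label{p2}\\
\|V_\ga*f^2\|_{L^\I}&\lesssim\|f\|^{2-\ga}\|\na f\|^\ga,\label{p3}\\
\|(V_\ga*\rho)f\|&\lesssim\|\rho\|_D\||x|^{-\ga/2}f\|_{(m)}.\label{p4}
\end{align}
\end{lem}

\begin{proof}
Put $\phi=V_\ga*\rho$, so that $\|\phi\|_{\dot H^s}=c\|\rho\|_D$. As $s<n/2$, the low frequency part of $\phi$ is bounded with all its derivatives, and the rest lies in $H^s$. We use the product law
$$\Big|\int f_1f_2f_3\,dx\Big|\lesssim\prod_{j=1}^3\|f_j\|_{H^{s_j}},$$
valid if $s_1+s_2+s_3>n/2$ and $s_i+s_j\ge0$ for $i\ne j$ \cite[Theorem 8.3.1]{Ho2}. The exponents $(s,r,1-b-r)$, whose sum is $n/2+a-b$, give \eqref{p1}. The case $r=1$ gives \eqref{p2} by duality. H\"older's and Hardy's inequalities give \eqref{p3}. Finally, \eqref{p4} follows from the trace inequality $\|\phi(R\,\cdot)\|_{L^2(S^{n-1})}\lesssim R^{-\ga/2}\|\phi\|_{\dot H^s}$, which holds since $1/2<s<n/2$.
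\end{proof}

For $b$ and $r$ as in the lemma, we obtain the smoothing estimate
\begin{equation}\label{smooth}
\|L((V_\ga*\rho)w)\|_{X^{r+b}(T)}\lesssim[\rho]_T\|w\|_{X^r(T)}.
\end{equation}
We also note that \emph{the solution continues as long as $[u^2]_T$ stays bounded}. Indeed, \eqref{p1} and Gronwall's inequality then bound $\|u\|_{H^1}$. The higher norms follow, because \eqref{p3} and interpolation give $\|(V_\ga*u^2)u\|_{H^k}\le C_k\|u\|_{H^1}^2\|u\|_{H^{k+1}}$.

\begin{lem}[Estimates for the free wave]\label{lem_free}
We have $E\in X^{-s}$, and there is $\theta_0>0$ such that
$$\|h^{-(n-2)/2}u^0-c_0E\|_{X^{-s}}\lesssim h^a,\qquad[(u^0)^2-\mu_t]_2\lesssim h^{\theta_0}.$$
\end{lem}

\begin{proof}
Since $2s+2>n$, we have $E\in X^{-s}$. For $t\ge h$ the Fourier transform of $h^{-(n-2)/2}u^0$ is
$$h\hat u_0(h\xi)\cos((t-h)|\xi|)+\hat u_1(h\xi)\frac{\sin((t-h)|\xi|)}{|\xi|},$$
and for $t<h$ it is zero. In both cases it differs from $c_0\hat E$ by $O(\min\{h,|\xi|^{-1}\})$. This gives the first estimate.

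For the second, it suffices to show $\|u^0(t)^2-\mu_t\|_D\lesssim t^{-\ga/2}(h/t)^{\theta_0}$ for some $\theta_0\in(0,a)$. This is trivial for $t<h$, and by scaling we may assume $t=1$. Let $\varphi_\pm=\frac12e^{\pm i|\xi|}(\hat u_0\pm i\hat u_1/|\xi|)$. The Fourier transform of $u^0(1)^2$ at $k$ is
$$(2\pi)^{-n}\sum_{\iota,\iota'=\pm}\int e^{-i(\iota|\xi+hk|-\iota'|\xi|)/h}\varphi_\iota(\xi+hk)\overline{\varphi_{\iota'}(\xi)}\,d\xi.$$
The functions $|\xi|\varphi_\pm$ and $|\xi|^2\na\varphi_\pm$ are bounded and rapidly decreasing, so $\|\varphi_\pm(\cdot+y)-\varphi_\pm\|\lesssim|y|^{1/2}$. Also $|\xi+hk|/h=|\xi|/h+k\cdot\xi/|\xi|+O(h|k|^2/|\xi|)$, and $|\xi|^{-1/2}|\varphi_\pm|^2$ is integrable. Up to an error $O(h^{1/2}(1+|k|))$, the sum therefore equals
$$(2\pi)^{-n}\sum_{\iota,\iota'=\pm}\int e^{-i(\iota-\iota')|\xi|/h}e^{-i\iota k\cdot\xi/|\xi|}\varphi_\iota\overline{\varphi_{\iota'}}\,d\xi.$$
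Since $|\varphi_-(-\xi)|=|\varphi_+(\xi)|$, the terms with $\iota=\iota'$ add up to $\hat\mu_1(k)$. The others are $O(h)$ by one integration by parts in $|\xi|$. Thus $\rho=u^0(1)^2-\mu_1$ satisfies $|\hat\rho(k)|\lesssim h^{1/2}(1+|k|)$.

Fix $\ga'\in(\ga,2)$. By \eqref{CS} and Lemmas \ref{lem_conv} and \ref{lem_lin}, $\|\rho\|_{D_{\ga'}}\le C$. Splitting at $|k|=R\ge1$, we get $\|\rho\|_D\lesssim h^{1/2}R^2+R^{-(\ga'-\ga)/2}$. Take $R=h^{-1/8}$.
\end{proof}

\begin{lem}[Weighted energy estimate]\label{lem_agmon}
For each $\eta>0$ there is a function $\psi$ on $\R^n\times[0,2]$ with $|\na\psi|\le C_\eta$ and the following properties.

{\rm(a)} In the cone, $0\le\psi\le\si t^a+\eta$, and $\psi\le\si/4+\eta$ where $t-|x|\le d_0$.

{\rm(b)} Let $\la\ge1$, $w\in X^1(T)$ and $w=L(\la^2Ww+F)$, where $F\in L^1(0,T;L^2)$ is supported in the cone. Then
$$\|w\|_{\psi,T}:=\sup_{t\le T}\|e^{-\la\psi}(w,\p w)(t)\|\le C_\eta\int_0^T\|e^{-\la\psi}F\|\,dt.$$
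\end{lem}

\begin{proof}
Let $C_0^2=\sup W(\cdot,1)$ and let $t_0\in(0,d_0/2)$ be small. Choose a smooth $q_1$ with bounded gradient and $t_0\le q_1-\sqrt{W(\cdot,1)}\le2t_0$. For $t\le t_0$ put $q=C_0t^{-\ga/2}$ and $\psi=C_0t^a/a$. For $t>t_0$ put $q=t^{-\ga/2}q_1(x/t)$ and
$$\psi(x,t)=\frac{C_0t_0^a}a+\sup_y\Big\{\int_{t_0}^tq(y,\tau)\sqrt{1-|y'|^2}\,d\tau-P(|y(t_0)|-t_0)_+\Big\}.$$
Here $y$ runs over causal curves with $y(t)=x$, and $P$ is a constant with $Pt_0>\int_0^2\sup_xq\,d\tau$.

Translating, shortening and prolonging curves shows that $\psi$ is Lipschitz for $t\ge t_0$. Prolonging with a constant velocity $|\beta|\le1$ gives $\psi_t+\beta\cdot\na\psi\ge q\sqrt{1-|\beta|^2}$ at each point of differentiability. Hence
\begin{equation}\label{HJ}
\psi_t\ge\sqrt{|\na\psi|^2+q^2}\quad\text{a.e.},\qquad q^2\ge W.
\end{equation}

Let $t>t_0$ and $|x|\le t$. The straight line from the origin shows that the supremum is nonnegative, so only curves with $|y(t_0)|\le2t_0$ matter. For such a curve, extend $y-y(t_0)$ by zero to $[0,t_0]$. This gives a causal curve from the origin to a point $x'$ with $|x'-x|\le2t_0$. If $\varpi$ is the modulus of continuity of $\sqrt{W(\cdot,1)}$, the integral in the definition of $\psi$ is at most
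$$d(x',t)+\int_0^2\tau^{-\ga/2}\big(2t_0+\varpi(2t_0/\tau)\big)d\tau.$$
The last integral tends to zero with $t_0$. In view of \eqref{d0}, this proves (a) for small $t_0$.

For (b), let $\mathfrak e=|\p w|^2+\la^2q^2w^2$. For $t\ne t_0$,
\begin{align*}
\frac d{dt}\int e^{-2\la\psi}\mathfrak e\,dx=\int e^{-2\la\psi}\big\{&-2\la\psi_t\mathfrak e+4\la w_t\na\psi\cdot\na w+2\la^2(W+q^2)ww_t\\
&+2\la^2qq_tw^2+2Fw_t\big\}dx.
\end{align*}
By \eqref{HJ} and the Cauchy--Schwarz inequality, the first three terms have a nonpositive sum. In the cone we have $q_t\le C_\eta q$ and $q\ge1/C_\eta$, and the jump of $q$ at $t_0$ changes $\mathfrak e$ by a bounded factor. Finally, $\int\mathfrak e\,dx\to0$ as $t\to0$, because $\|\p w(t)\|\to0$ and $\|w(t)\|=o(t)$. Gronwall's inequality finishes the proof.
\end{proof}

\section{Lower bound of the lifespan for $0<\ga<2$ and global existence for $2\le\ga<n$}

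\subsection{Decomposition of the solution}

Let $0<\ga<2$. Put $\nu=(n-2)/2$ if $c_0\ne0$, and $\nu=s$ if $c_0=0$. By Lemma \ref{lem_free}, $\|u^0\|_{X^{-s}}\lesssim h^\nu$. We take for $h$ the root of $\si\e=\nu h^a\log(1/h)$ which tends to zero with $\e$. Then
\begin{equation}\label{h}
h^\nu=e^{-\si\la},\qquad\frac{\e(T(\e)+1)^a}{\log(1/\e)}=\Big(\frac{2\nu}{(2-\ga)\si}+o(1)\Big)T_*^a.
\end{equation}
Thus Theorem \ref{thm_lb} amounts to $\liminf T_*\ge1$, and Theorem \ref{thm_bu} then amounts to $\limsup T_*\le1$. Note that $\la\to\I$, and that any positive power of $h$ absorbs any power of $\la$.

Fix an integer $K$ such that $b:=(2s+1)/K<a$, and let $m=s+1/2$. Given $h\le T<\min\{T_*,2\}$, put
$$\phi=1_{[h,T]}(t)\,V_\ga*u^2,\qquad Aw=\la^2L(\phi w),$$
and define, for $0\le t\le2$,
$$z_k=A^ku^0,\qquad z=\sum_{k=0}^{K-1}z_k,\qquad v=A^Ku.$$
The values of these functions at a time $t\le T$ do not depend on $T$, and $z$ is a free wave for $t>T$. Iterating $u=u^0+Au$, we obtain
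\begin{equation}\label{veq}
u=z+v,\qquad v=\la^2L(\phi v+\phi z_{K-1})\qquad\text{on }[0,T].
\end{equation}
The next proposition shows that $z$ is essentially the outgoing free wave, so that all the amplification takes place in $v$. We write
$$\|w\|_Y=\sup_{t\le2}t^{\ga/2}\||x|^{-\ga/2}w(t)\|_{(m)}.$$
For functions supported in the cone, this norm dominates $\|w(t)\|_{(m)}$.

\begin{prop}\label{prop_dec}
There is $\theta\in(0,a)$ with the following property. If $\e$ is small and
\begin{equation}\label{hyp}
[v^2]_T\le1,\qquad\|v\|_{X^0(T)}\le\la,
\end{equation}
then
\begin{gather}
[u^2]_T+\|z\|_Y\le C,\quad\|z_{K-1}\|_{X^1}\le\la^Ch^\nu,\quad\sup_{t\le T}\|(v,\p v)(t)\|\le\la^C,\label{dec1}\\
[u^2-\mu_t-v^2]_T\le h^\theta.\label{dec2}
\end{gather}
\end{prop}

\begin{proof}
The number $\|z-u^0\|_Y$ depends continuously on $T$ and vanishes for $T=h$. We may therefore assume that it is at most $1$, provided that we improve this bound.

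By Lemma \ref{lem_lin}, $\|z\|_Y\le C$. Lemma \ref{lem_conv} and \eqref{CS} give $\|z(t)^2\|_D\lesssim t^{-\ga/2}$, and so $[u^2]_T\le2[z^2]_T+2[v^2]_T\le C$. Also $\|u\|_{X^0(T)}\le2\la$. Repeated use of \eqref{smooth} yields
\begin{equation}\label{zk}
\|z_k\|_{X^{-s+kb}}\le\la^Ch^\nu\quad(0\le k<K),\qquad\|v\|_{X^{s+1}}\le\la^C.
\end{equation}
Since $s+1-b>1$, this gives \eqref{dec1}; for $\p_tv$ we use \eqref{veq} and \eqref{p1}.

Next we estimate angular derivatives. As $m+1/2=s+1>n/2$, the trace theorem gives $|v|_m\lesssim\|v\|_{H^{s+1}}$ on $|x|\le2$. The constant is uniform in $r=|x|$, as one sees by splitting $v$ at frequency $1/r$ and rescaling. Hence $\|v\|_Y\le\la^C$, and Lemma \ref{lem_conv} gives $|\phi|_m\le\la^Ct^{-\ga}$. Since $t^{1-b-\ga}$ is integrable at $0$, Lemma \ref{lem_lin} and induction on $k$ show that
$$t\||x|^{-1}z_k(t)\|_{(m)}+\|\Lambda^mz_k(t)\|_{H^b}\le\la^C\qquad(1\le k<K,\ t\le2).$$
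On the other hand, $\Lambda^{2n}$ is a differential operator of order $2n$ with polynomial coefficients. By \eqref{zk} and the support condition,
$$\|\Lambda^mz_k(t)\|_{H^{-s-2n}}\le\|\Lambda^{2n}z_k(t)\|_{H^{-s-2n}}\le\la^Ch^\nu.$$
Interpolation gives $\|z_k(t)\|_{(m)}\le h^c$ for $1\le k<K$. By H\"older's inequality,
$$t^{\ga/2}\||x|^{-\ga/2}z_k\|_{(m)}\le\|z_k\|_{(m)}^a\big(t\||x|^{-1}z_k\|_{(m)}\big)^{\ga/2}.$$
Therefore $\|z-u^0\|_Y\le h^c$ with a smaller $c>0$, which is the required improvement.

Finally, we write
$$u^2-\mu_t-v^2=((u^0)^2-\mu_t)+(z+u^0)(z-u^0)+2zv.$$
The first term is estimated by Lemma \ref{lem_free}, and the second by \eqref{CS} and Lemma \ref{lem_conv}. For the third we use \eqref{p2}, \eqref{zk} and $\|z\|_{H^{-b}}\le\|z\|^{1-b/s}\|z\|_{H^{-s}}^{b/s}$. This proves \eqref{dec2}.
\end{proof}

\begin{prop}\label{prop_lin}
Let $0<\de<1/4$ and $\ka=\frac12\min\{\theta,\nu(1-(1-\de)^a)\}$. Let $\psi$ be given by Lemma \ref{lem_agmon} with
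\begin{equation}\label{eta}
\eta=\frac\si4\min\Big\{\de,\frac\ka\nu\Big\}.
\end{equation}
If $\e$ is small, then $T_*>1-\de$, and for $T=1-\de$ we have
\begin{equation}\label{linear}
\|v\|_{X^1(T)}\le h^\ka,\qquad[u^2-\mu_t]_T\le h^\ka,\qquad\|v\|_{\psi,T}\le\la^Ch^\nu.
\end{equation}
\end{prop}

\begin{proof}
Suppose that the first inequality holds for some $T\le1-\de$ with $T<T_*$. Then $[v^2]_T\lesssim h^{2\ka}$ by \eqref{p2}. Hence Proposition \ref{prop_dec} applies and gives the second inequality. By \eqref{veq}, we may use Lemma \ref{lem_agmon} with $F=\la^2(\phi-W)v+\la^2\phi z_{K-1}$. Applying \eqref{p1} with $r=1$ to $e^{-\la\psi}v$ and to $z_{K-1}$, we get
$$\|v\|_{\psi,T}\le C_\eta\big(\la^3h^\ka\|v\|_{\psi,T}+\la^Ch^\nu\big).$$
The third inequality follows. With \eqref{h} and \eqref{eta}, it implies
$$\|v\|_{X^1(T)}\le\la^Ch^\nu e^{\la(\si(1-\de)^a+\eta)}\le\la^Ch^{7\ka/4}\le h^\ka/2.$$
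By continuity, \eqref{linear} holds for all such $T$. Since $[u^2]_T\le C$, the solution continues beyond $1-\de$.
\end{proof}

\subsection{Proof of Theorems \ref{thm_lb} and \ref{thm_ge}}

\begin{proof}[Proof of Theorem \ref{thm_lb}]
Proposition \ref{prop_lin} gives $\liminf T_*\ge1$, and the theorem follows from \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ge}]
Here $n\ge4$ and $2\le\ga<n$. We use \eqref{res} with $h=1$, so that $\la=\e$. Let $m=2n$, $F=(V_\ga*u^2)u$ and
$$\mathcal N(T)=\sup_{1\le t\le T}t\sum_{|\alpha|\le6n}\||x|^{-1}\p_x^\alpha u(t)\|_{(m)}.$$
By Lemma \ref{lem_lin}, the same quantity for $u^0$ is bounded by a constant $C_*$. Assume that $\mathcal N(T)\le2C_*$, and let $1\le t\le T$.

{\bf Step 1.} The support condition gives $\|\p_x^\alpha u\|_{(m)}\lesssim1$ for $|\alpha|\le6n$. We also have $|\p_x^\alpha u|_m\lesssim t^{-1}$ for $|\alpha|\le3n$. For $|x|\le1$ this is Sobolev's embedding. For $|x|\ge1$ it follows from the one-dimensional embedding in the radial variable, which gives $|f|_m\lesssim\||x|^{-1}f\|_{(m)}+\||x|^{-1}\na f\|_{(m)}$.

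Now use the Leibniz rule, Lemma \ref{lem_conv} and $V_\ga\le V_2+V_\ga1_{\{|x|\le1\}}$. The part with $V_2$ is covered by Lemma \ref{lem_conv}, since $2<n-1$. The other kernel is integrable, and we put the two factors of lowest order in $L^\I$. The result is
\begin{equation}\label{g1}
\|\p_x^\alpha F(t)\|_{(m)}\lesssim t^{-2}\qquad(|\alpha|\le6n).
\end{equation}
In Lemma \ref{lem_lin} this bound alone would lose a logarithm. We remove the loss by using a norm of negative order.

{\bf Step 2.} Since $|\xi|^{\ga-2}\le1+|\xi|^n$, \eqref{CS} and Lemma \ref{lem_conv} give
$$\|V_\ga*u^2\|_{\dot H^{n/2-1}}\lesssim\sum_{|\alpha|\le n}\|\p_x^\alpha(u^2)\|_{D_2}\lesssim t^{-1}.$$
Multiplication maps $\dot H^{s_1}\times\dot H^{s_2}$ boundedly to $\dot H^{s_1+s_2-n/2}$ if $|s_1|,|s_2|<n/2$ and $s_1+s_2>0$ \cite[Corollary 2.55]{BCD}. As $n\ge4$, we get $\|F\|_{\dot H^{-3/2}}\lesssim t^{-1}\|u\|_{\dot H^{-1/2}}$, and the data belong to $\dot H^{-1/2}\times\dot H^{-3/2}$. Gronwall's inequality yields $\|u(t)\|_{\dot H^{-1/2}}\lesssim t^{C\e^2}$. Hence $\|F(t)\|_{\dot H^{-3/2}}\lesssim t^{-3/4}$ for small $\e$.

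{\bf Step 3.} For $|\alpha|\le6n$, the function $G(x)=t^{n/2}(\Lambda^m\p_x^\alpha F)(tx,t)$ is supported in the unit ball. Steps 1 and 2 give $\|G\|\lesssim t^{-2}$ and $\|G\|_{H^{-9n}}\lesssim t^{-9/4}$. By interpolation and the support condition, $\|G\|_{\dot H^{-1}}\lesssim\|G\|_{H^{-1}}\lesssim t^{-2-c}$. This means that
$$\||\na|^{-1}\p_x^\alpha F(t)\|_{(m)}\lesssim t^{-1-c}.$$
Lemma \ref{lem_lin} now gives $\mathcal N(T)\le C_*+C\e^2$. By continuity this holds up to the lifespan. Thus $u$ stays bounded and is global. The scattering statement follows from \eqref{g1} and the energy inequality, after returning to the original unknown.
\end{proof}

\section{Upper bound of the lifespan}

In this section $0<\ga<2$ and $c_0\ne0$. We keep the notation of Section 3.1, with $\nu=(n-2)/2$.

\subsection{Exponential growth for the limit equation}

Define $U_0=E$ and $U_{k+1}=L(WU_k)$. By \eqref{smooth}, $U_k\in X^{-s+kb}$ for $k\le K$, and $U_k\in X^1$ for $k\ge K-1$. The distribution $U_k$ is homogeneous of degree $1-n+2ak$ in $(x,t)$, so it is defined for all $t>0$.

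For $k\ge K$ we have $\|\p U_k(t)\|=e_kt^{2ak-n/2}$ with a constant $e_k$, and $2aK-n/2>1$. The inequalities
$$\|U_k(t)\|\le\int_0^t\|\p U_k\|\,d\tau,\qquad e_{k+1}\lesssim\int_0^1t^{-\ga}\|U_k\|\,dt$$
give $e_{k+1}\lesssim e_k/k^2$. Hence $e_k\le C^k/(k!)^2$. The series
$$R_\zeta=\sum_{k\ge K}\zeta^kU_k$$
therefore converges in $X^1$ for every complex $\zeta$, and
\begin{equation}\label{R}
R_\zeta=L(\zeta WR_\zeta+\zeta^KWU_{K-1}),\qquad R_\zeta(x,t)=t^{1-n}R_{\zeta t^{2a}}(x/t,1).
\end{equation}

\begin{prop}\label{prop_growth}
Let $0<\alpha<\beta$ and $\eta>0$. For every sufficiently large $\la$ there is $t\in[\alpha,\beta]$ such that $\|R_{\la^2}(t)\|\ge e^{\la(\si t^a-\eta)}$.
\end{prop}

\begin{proof}
The $L^2$-valued function $f(p)=p^{-2K}R_{-p^2}(1)$ is even, entire and of exponential type.

{\bf Step 1.} \emph{$f$ is bounded on the real axis.} Let $p$ be real and $R=R_{-p^2}$. The energy identity gives
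$$\|\p R(t)\|^2\le-p^2\int_0^t\!\!\int W\p_\tau(R^2)\,dxd\tau+2|p|^{2K}\int_0^t\|WU_{K-1}\|\|\p R\|\,d\tau.$$
For almost every $x$, the function $R(x,\cdot)$ is absolutely continuous and vanishes for $\tau\le|x|$. For $\tau\ge|x|$, $W(x,\cdot)$ is positive and nonincreasing. Integration by parts in $\tau$ shows that the first term is nonpositive. Since $WU_{K-1}\in L^1(0,1;L^2)$ by \eqref{p1}, we obtain $\|R(1)\|\le\sup_{t\le1}\|\p R(t)\|\lesssim|p|^{2K}$.

{\bf Step 2.} \emph{$U_K\ne0$, so that $f(0)\ne0$.} Suppose that $U_{k+1}=0$. Then $WU_k=0$, which means that for almost every $t$ the distribution $U_k(t)\in H^{-s}$ annihilates $W(t)\chi$ for all $\chi\in C_0^\I$. Now $W(t)$ is positive, continuous and locally in $H^s$. Hence $\chi/W(t)$ is continuous and lies in $H^s$, and its mollifications $\chi_j$ converge to it in the algebra $H^s\cap L^\I$. Thus $W(t)\chi_j\to\chi$ in $H^s$, and so $U_k=0$. Since $U_0\ne0$, the claim follows by induction.

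{\bf Step 3.} \emph{An additional space variable.} Put
$$\si_*=\limsup_{r\to\I}r^{-1}\log\|f(ir)\|,\qquad C_f=\sup_{p\in\R}\|f(p)\|.$$
The Phragm\'en--Lindel\"of theorem for functions of exponential type which are bounded on the real axis \cite[Theorem 6.2.4]{B} gives
\begin{equation}\label{PL}
\|f(p)\|\le C_fe^{\si_*|\operatorname{Im}p|}.
\end{equation}
Here $\si_*\ge0$, by Liouville's theorem and Step 2.

Let $\mathcal U(x,t,x_{n+1})$ be the inverse Fourier transform, with respect to $p\in\R$, of $\sum_{k\ge0}(-p^2)^kU_k(x,t)$. By Step 1 and \eqref{R} it is a well defined distribution in $\{|x|<t\}\times\R$, and there it solves
\begin{equation}\label{lift}
(\p_t^2-\Delta-W(x,t)\p_{x_{n+1}}^2)\,\mathcal U=0.
\end{equation}
Let $\Sigma$ be its support in this open set. It is not empty, because $U_K$ is a nonzero locally integrable function. It is symmetric in $x_{n+1}$ and invariant under $(x,t,x_{n+1})\mapsto(rx,rt,r^ax_{n+1})$. By \eqref{R}, \eqref{PL} and the Paley--Wiener--Schwartz theorem, it lies in $\{|x_{n+1}|\le\si_*t^a\}$. Therefore
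$$Z(x,t)=\sup\{x_{n+1}:(x,t,x_{n+1})\in\Sigma\}\in\{-\I\}\cup[0,\si_*t^a]$$
is upper semicontinuous and homogeneous of degree $a$, and $Z(x_0,1)\ge0$ for some $|x_0|<1$.

We claim that if $\varphi\in C^2$ and $Z-\varphi$ has a finite local maximum at a point of the open cone, then at this point
\begin{equation}\label{visc}
\varphi_t=\sqrt{|\na\varphi|^2+W}.
\end{equation}
We use Holmgren's theorem in the following form \cite[Theorem 8.6.5]{Ho1}. If the support of a distribution solution of a homogeneous linear equation with analytic coefficients lies locally on one side of a $C^2$ hypersurface and touches it, then the hypersurface is characteristic at the point of contact. Applied to \eqref{lift} and $x_{n+1}=\varphi+\text{const}$, it gives $\varphi_t^2=|\na\varphi|^2+W$. The homogeneity of $Z$ gives $t\varphi_t+x\cdot\na\varphi=aZ\ge0$. Since $|x|<t$, this excludes the negative root and proves \eqref{visc}.

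{\bf Step 4.} \emph{$\si_*\ge\si$.} By dominated convergence, the supremum in \eqref{sigma} may be taken over smooth curves $y_*$ on $[0,1]$ with $|y_*'|<1$. Fix such a curve and $t_0,\vartheta\in(0,1)$, and put
$$y(t)=y_*(t)-y_*(t_0)+t_0x_0,\qquad\ell(t)=\int_{t_0}^t\sqrt{W(y,\tau)(1-|y'|^2)}\,d\tau.$$
For small $r$, the compact tube $\{t_0-r\le t\le1,\ |x-y(t)|\le r\}$ lies in the open cone. Let $(x_j,t_j)$ maximize $Z-\varphi_j$ on this tube, where
$$\varphi_j=\vartheta\ell(t)+j|x-y(t)|^2+j(t_0-t)_+^3.$$
The maximum is nonnegative, because $Z(y(t_0),t_0)\ge0$. As $Z$ is bounded above, $|x_j-y(t_j)|$ and $(t_0-t_j)_+$ tend to zero. For large $j$ the point $(x_j,t_j)$ is thus interior to the tube, unless $t_j=1$. If it is interior, \eqref{visc} and the Cauchy--Schwarz inequality give
$$\vartheta\ell'(t_j)\ge(\p_t+y'\cdot\na)\varphi_j(x_j,t_j)\ge\sqrt{W(x_j,t_j)(1-|y'(t_j)|^2)}.$$
The right hand side is $\ell'(t_j)+o(1)$ and $\inf\ell'>0$, so this is impossible for large $j$. Hence $t_j=1$, and $\si_*\ge Z(x_j,1)\ge\vartheta\ell(1)$. Letting $\vartheta\to1$ and $t_0\to0$, and taking the supremum over $y_*$, we get $\si_*\ge\si$.

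{\bf Step 5.} Suppose that the proposition fails along a sequence $\la_j\to\I$. By \eqref{PL}, the subharmonic function $g(p)=\log(\|f(p)\|/C_f)-\si_*\operatorname{Im}p$ is nonpositive in the upper half plane. By \eqref{R},
$$\|R_{\la^2}(t)\|=t^{1-n/2}(\la t^a)^{2K}\|f(i\la t^a)\|.$$
Step 4 then shows that $g\le-\eta\la_j$ on the segment $i\la_j[\alpha^a,\beta^a]$ for large $j$. Let $H$ be the harmonic measure of the slit $i[\alpha^a,\beta^a]$ in the slit upper half plane. The maximum principle gives $g(p)\le-\eta\la_jH(p/\la_j)$. By Hopf's lemma, $H(ir)\ge c_{\alpha,\beta}\,r$ for small $r>0$. Letting $j\to\I$, we obtain $g(ir)\le-c_{\alpha,\beta}\,\eta r$ for every $r>0$. This contradicts the definition of $\si_*$.
\end{proof}

\subsection{Growth of the solution}

For a function $w$ we put
$$B[w]=\la^2\|w^2\|_D^2,\qquad\mathcal E[w]=\frac12\|\p w\|^2-\frac14B[w],\qquad J[w]=\langle w,w_t\rangle.$$
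In this subsection $B=B[v]$, $J=J[v]$ and $M=\|v\|^2$, so that $M'=2J$. We set $c_1=a\si/4$.

\begin{lem}\label{lem_start}
Let $0<\de<a/16$. For small $\e$ there is $t_1\in(1/2,1-\de]$ such that
\begin{gather*}
M(t_1)\ge h^{14\nu\de}\ge\|\p v(1/2)\|^2,\qquad2c_1\la M(t_1)\le J(t_1)\le1,\\
M(t)\le M(t_1)e^{-4c_1\la(t_1-t)}\qquad(1/2\le t\le t_1).
\end{gather*}
\end{lem}

\begin{proof}
Let $T=1-\de$, and let $\ka,\eta,\psi$ be as in Proposition \ref{prop_lin}. Put $r_k=z_k-c_0h^\nu\la^{2k}U_k$. On $[0,T]$ we have $r_{k+1}=\la^2L((\phi-W)z_k+Wr_k)$. Lemma \ref{lem_free}, \eqref{smooth}, \eqref{zk} and \eqref{linear} give by induction $\|r_k\|_{X^{-s+kb}(T)}\le\la^Ch^{\nu+\ka}$ for $k<K$.

By \eqref{veq} and \eqref{R}, Lemma \ref{lem_agmon} applies to $v-c_0h^\nu R_{\la^2}$ with
$$F=\la^2(\phi-W)(v+z_{K-1})+\la^2Wr_{K-1}.$$
As in Proposition \ref{prop_lin}, we obtain $\|v-c_0h^\nu R_{\la^2}\|_{\psi,T}\le\la^Ch^{\nu+\ka}$. Proposition \ref{prop_growth} now provides $t'\in[1-2\de,1-\de]$ with
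$$\|v(t')\|\ge e^{\si\la((t')^a-1)}\big(|c_0|e^{-\eta\la}-\la^Ch^\ka e^{\eta\la}\big)\ge e^{-3\si\de\la},$$
where we used \eqref{h} and \eqref{eta}. In the other direction, \eqref{linear} and $t^a-1\le-a(1-t)$ give
\begin{equation}\label{up}
\|(v,\p v)(t)\|^2\le e^{-2a\si\la(1-t)+2\si\de\la}\qquad(t\le T).
\end{equation}
This implies the bound at $t=1/2$.

Let $t_1$ maximize $M(t)e^{a\si\la(1-t)}$ on $[1/2,T]$. The maximum is at least $e^{-6\si\de\la}$. By \eqref{up}, $a(1-t_1)\le8\de$. Hence $t_1>1/2$ and $M(t_1)\ge e^{-14\si\de\la}=h^{14\nu\de}$. Maximality gives the last assertion of the lemma, and differentiating it at $t_1$ gives the lower bound for $J(t_1)$. Finally, $J(t_1)\le\la^Ch^\ka\le1$ by \eqref{dec1} and \eqref{linear}.
\end{proof}

We next show that the growth persists when the self-interaction of $v$ is no longer negligible.

\begin{prop}\label{prop_nl}
Let $0<\de_0<1$ and $Q\ge1$. Suppose that $\e$ is small and $T_*>1+\de_0$. Then there is $t_2\in[1/2,1+\de_0/2]$ such that \eqref{hyp} holds with $T=t_2$, and
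$$J(t_2)=Q\la,\qquad\mathcal E[v](t_2)\le CQ\la^2,$$
where $C$ does not depend on $Q$.
\end{prop}

\begin{proof}
We choose first $\de$ and then $\e$ sufficiently small. Constants $C$ do not depend on $\de$ or $Q$. Let $t_1$ be given by Lemma \ref{lem_start}, and let $t_2$ be the largest time in $[t_1,1+\de_0/2]$ such that
\begin{equation}\label{boot}
c_1\la M\le J\le Q\la\ \text{ on }[t_1,t_2],\qquad\int_{t_1}^{t_2}(\|\na v\|^2+B)\,dt\le\la^{1+a/2}.
\end{equation}
Then $M$ increases on $[t_1,t_2]$, and for $t\in[t_1,t_2]$ and $1/2\le\tau\le t$ we have
\begin{equation}\label{M}
h^{14\nu\de}\le M(t)\le Q/c_1,\qquad M(\tau)\le M(t)e^{-2c_1\la(t-\tau)}.
\end{equation}
It follows that $t_2-t_1\le C\de$, and so $t_2<1+\de_0/2$. By \eqref{linear} and \eqref{boot}, $[v^2]_{t_2}\lesssim h^{2\ka}+\la^{-1/2+a/4}$. Thus \eqref{hyp} holds with $T=t_2$, and Proposition \ref{prop_dec} applies.

{\bf Step 1.} \emph{$v$ is negligible near the boundary of the cone.} This step is needed because $\p_tW$ may be unbounded there. We claim that
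\begin{equation}\label{edge}
\|v(t)\|_{L^2(|x|\ge t-d_0)}\le h^{\nu/2}\qquad(1/2\le t\le t_2).
\end{equation}
For $t\le t_1$, \eqref{linear} and Lemma \ref{lem_agmon}(a) bound the norm of $(v,\p v)$ in this region by $\la^Ch^{3\nu/4}e^{\eta\la}$, which is enough. For $t\ge t_1$ put
$$q(t)=1+\la^{\ga/2}M^{a/2},\qquad\mathfrak e(t)^2=\int_{|x|\ge t-d_0}(|\p v|^2+\la^2q^2v^2)\,dx.$$
The flux through $|x|=t-d_0$ has the favorable sign, and $q'\ge0$. Hence \eqref{veq} gives
$$\mathfrak e'\le\Big(\frac{q'}q+\la q+\la\frac{\|\phi\|_{L^\I}}q\Big)\mathfrak e+\la^2\|\phi z_{K-1}\|.$$
By \eqref{M}, $q\le\la$ and $\int_{t_1}^{t_2}q\,dt\le C\de+C_Q\la^{-a}$. By Lemma \ref{lem_conv}, \eqref{dec1} and \eqref{p3}, $\|\phi\|_{L^\I}\lesssim1+M^a\|\na v\|^\ga$. H\"older's inequality, \eqref{boot} and \eqref{M} then yield
\begin{align*}
\int_{t_1}^{t_2}\frac{\|\phi\|_{L^\I}}q\,dt&\lesssim\de+\la^{-\ga/2}\Big(\int_{t_1}^{t_2}M^{1/2}dt\Big)^a\Big(\int_{t_1}^{t_2}\|\na v\|^2dt\Big)^{\ga/2}\\
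&\le\de+C_Q\la^{-a/2}.
\end{align*}
Also $\int_0^{t_2}\|\phi z_{K-1}\|dt\le\la^Ch^\nu$. Gronwall's inequality gives $\mathfrak e\le\la^Ce^{C\de\la}h^{3\nu/4}$, and \eqref{edge} follows for small $\de$.

{\bf Step 2.} \emph{An energy bound.} Let $\widetilde W=\chi(t-|x|)W$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $(-\I,d_0/2]$ and $\chi=1$ on $[d_0,\I)$. For $1/2\le t\le2$ we have $0\le\widetilde W\le C$ and $|\p_t\widetilde W|\le C$. We write \eqref{veq} as
\begin{gather*}
\Box v=\la^2(\widetilde W+V_\ga*v^2)v+F,\\
F=\la^2\big\{(V_\ga*(u^2-\mu_t-v^2))v+(W-\widetilde W)v+\phi z_{K-1}\big\}.
\end{gather*}
Proposition \ref{prop_dec}, \eqref{p1} and \eqref{edge} imply
\begin{equation}\label{err}
\int_{1/2}^{t_2}\|F\|(\|v\|+\|v_t\|)\,dt\le\la^C(h^\theta+h^{\nu/2})\le h^{14\nu\de}\le M(t_1).
\end{equation}
Here it matters that $\theta$ does not depend on $\de$. Let $\mathcal H=\mathcal E[v]-\frac12\la^2\int\widetilde Wv^2dx$. Then $\mathcal H'\le C\la^2M+\|F\|\|v_t\|$, and $\mathcal H(1/2)\le M(t_1)$ by Lemma \ref{lem_start}. By \eqref{M} and \eqref{err},
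\begin{equation}\label{Hb}
\mathcal H(t)\le C\la M(t)\qquad(t_1\le t\le t_2).
\end{equation}

{\bf Step 3.} \emph{Conclusion.} The equation for $v$ gives
\begin{equation}\label{vir}
J'=2\|v_t\|^2+\tfrac12B-2\mathcal H+\langle F,v\rangle.
\end{equation}
Since $J^2\le M\|v_t\|^2$, \eqref{Hb} implies $(J/M)'\ge-C\la-\|F\|\|v\|/M$. By Lemma \ref{lem_start} and \eqref{err},
$$J/M\ge2c_1\la-C\de\la-1>c_1\la\qquad\text{on }[t_1,t_2].$$
Integrating \eqref{vir}, and using $\int_{t_1}^{t_2}M\,dt\lesssim Q/\la$, we find $\int_{t_1}^{t_2}B\,dt\lesssim Q\la$. Since $\|\na v\|^2\le2\mathcal H+C\la^2M+B/2$, the integral in \eqref{boot} is at most $CQ\la<\la^{1+a/2}$. The maximality of $t_2$ therefore forces $J(t_2)=Q\la$. Finally, \eqref{Hb} and \eqref{M} give $\mathcal E[v](t_2)\lesssim\la^2M(t_2)\lesssim Q\la^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_bu}}

\begin{proof}[Proof of Theorem \ref{thm_bu}]
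By \eqref{h} and Theorem \ref{thm_lb}, it suffices to show that $\limsup T_*\le1$. Suppose, to the contrary, that $T_*>1+\de_0$ for some $\de_0\in(0,1)$ and arbitrarily small $\e$. Let $Q$ be a large constant, to be fixed below, and let $t_2$ be given by Proposition \ref{prop_nl}.

We take $T=t_2$ in the definition of $z$. Then $z$ is a free wave on $[t_2,2]$. By Proposition \ref{prop_dec}, $\|z\|_Y\le C$, and so $\|V_\ga*z^2\|_{L^\I}\le C$ on this interval. On $[t_2,1+\de_0]$ we put $w=u-z$. This function has the same Cauchy data as $v$ at $t_2$, and
$$\Box w=\la^2(V_\ga*w^2)w+F,\quad F=\la^2\big\{(V_\ga*u^2)z+(V_\ga*(z^2+2zw))w\big\}.$$

Set $N=\|\p w\|^2+B[w]+\la^2$. Since $w$ is supported in $|x|\le2$, we have $\|w\|^2\lesssim\|w^2\|_D$. We also use $u^2\le2z^2+2w^2$, \eqref{p4} and $|V_\ga*(zw)|^2\le(V_\ga*z^2)(V_\ga*w^2)$. These give
\begin{equation}\label{last}
\|w\|\lesssim\la^{-1/2}N^{1/4},\qquad\|F\|\lesssim\la^2(1+\|w^2\|_D)\lesssim\la N^{1/2}.
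\end{equation}
As $\mathcal E[w]'=\langle F,w_t\rangle$, it follows that
$$\mathcal E[w](t)\le CQ\la^2+C\la\int_{t_2}^tN\,d\tau.$$
Moreover $|\langle F,w\rangle|\le C\la^{1/2}N^{3/4}\le N/8+C\la^2$, and therefore
\begin{align*}
J[w]'&=\tfrac52\|w_t\|^2+\tfrac12\|\na w\|^2+\tfrac14B[w]-3\mathcal E[w]+\langle F,w\rangle\\
&\ge\frac N8-CQ\la^2-C\la\int_{t_2}^tN\,d\tau.
\end{align*}
Hence there is $c_2>0$, independent of $Q$, such that on $[t_2,t_2+c_2/\la]$,
$$J[w](t)\ge G(t):=\frac{Q\la}2+\frac1{16}\int_{t_2}^tN\,d\tau.$$
For small $\e$ this interval is contained in $[t_2,1+\de_0]$. By \eqref{last}, $J[w]\lesssim\la^{-1/2}N^{3/4}$, so
$$G'=N/16\ge c\la^{2/3}G^{4/3},\qquad G(t_2)=Q\la/2.$$
Such a function cannot remain finite beyond the time $t_2+CQ^{-1/3}/\la$. If we fix $Q$ so large that $CQ^{-1/3}<c_2$, we reach a contradiction. This proves the theorem.
\end{proof}

\end{document}
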